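# Uniqueness of greedy bases in sequence spaces, and non-existence in Nakano spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a general criterion for a Banach space to have a unique greedy basis. It applies to all Lorentz, separable Marcinkiewicz, Garling and regularly varying Orlicz sequence spaces other than the spaces $\ell_p$. It also gives superreflexive spaces that have, up to permutation, a unique greedy basis, which is not symmetric, and more than one unconditional basis. This answers a question of Albiac, Ansorena, Dilworth and Kutzarova. We also prove that a Nakano sequence space has a greedy basis only if it equals $\ell_p$ or $c_0$.

## 1. Introduction

Spaces are real and bases are semi-normalized. A basic sequence $(x_k)$ is *democratic with fundamental function* $\varphi$ if $\|\sum_{k\in A}x_k\|\approx\varphi(|A|)$ for finite sets $A$. A basis is *greedy* if and only if it is unconditional and democratic [KT].

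For unconditional bases, $\mathcal X\sim\mathcal Y$ means equivalence up to a permutation. We write $\mathcal X\preceq\mathcal Y$ if $\mathcal X\sim\mathcal Y'$ for a subbasis $\mathcal Y'$ of $\mathcal Y$. The direct sum of $r$ copies of $\mathcal X$ is $\mathcal X^r$. Throughout, $\ell_\infty$ stands for $c_0$, and an *$\ell_q$-sequence* is one equivalent to the unit vector basis of $\ell_q$.

### Previous results

Spaces with a unique unconditional basis up to permutation (see [BCLT, CK, AA1, AA2]) trivially have at most one greedy basis up to permutation. The spaces $\ell_p$ with $1<p<\infty$, $p\ne2$, have many [DHK]. Beyond this, the best uniqueness results I know are those of Albiac, Ansorena, Dilworth and Kutzarova [AADK]. They proved that the greedy basis is unique in:

1. the Orlicz spaces given near zero by $t|\log t|^{-a}$, $a>0$;
2. the two Orlicz spaces given near zero by $t^2|\log t|^{\pm1}$;
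3. the Marcinkiewicz spaces $m_s^0$ whose weight is regular and has a submultiplicative primitive.

Their "main unanswered question" [AADK, Problem 1.3] asks for a space with a non-symmetric unique greedy basis up to permutation, but without a unique unconditional basis up to permutation.

They also proved that a Nakano space with exponents $p_n\to1$ or $p_n\to\infty$ has a greedy basis only if it equals $\ell_1$ or $c_0$, respectively. The existence of greedy bases in Nakano spaces is listed as an open problem in the survey [AAT].

### New results

A *sequence space* is a Banach space $X$ in which the unit vectors $\mathcal E=(e_n)$ form a normalized 1-unconditional basis. Equality of sequence spaces is understood up to equivalence of norms. Put
$$\psi(N)=\inf_{|A|=N}\|1_A\|,$$
and call $X$ *proper* if $\psi(N)\to\infty$. When $\mathcal E$ is democratic, this excludes only $c_0$.

A *flat sequence* is a semi-normalized block basic sequence $(v_j)$ of $\mathcal E$ with $\|v_j\|_\infty\to0$. It is *complemented* if its closed span is complemented.

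**Theorem A.** *Let $X$ be a proper sequence space with $\mathcal E^2\sim\mathcal E$.*

*(i) Suppose that no subsequence of $\mathcal E$ is equivalent to a complemented flat sequence. Then every unconditional basis $\mathcal X$ of $X$ satisfies $\mathcal E\preceq\mathcal X$. Moreover, either $\mathcal X\sim\mathcal E$, or a subsequence of $\mathcal X$ is equivalent to a complemented flat sequence.*

*(ii) Suppose that $\mathcal E$ is democratic with fundamental function $\varphi$, and that no complemented flat sequence is democratic with fundamental function $\varphi$. Then every greedy basis $\mathcal X$ of $X$ satisfies $\mathcal X\sim\mathcal E$.*

No type, cotype or anti-Euclidean hypothesis is needed.

For the applications, let $w$ be a positive weight with $w_1=1$ and $s_n=w_1+\dots+w_n\to\infty$. Let $x^\downarrow$ be the decreasing rearrangement of $|x|$. Consider the following completions of $c_{00}$.

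**(a) Lorentz spaces** $d(w,q)$, $1\le q<\infty$, with $\|x\|^q=\sum_n(x_n^\downarrow)^qw_n$. We allow every $w$ for which this functional is equivalent to a norm. This includes all nonincreasing weights and all the spaces $\ell_{p,q}$ with $1<p<\infty$.

**(b) Marcinkiewicz spaces** $m_s^0$, with $\|x\|=\sup_n s_n^{-1}\sum_{i\le n}x_i^\downarrow$ and $w_n\downarrow0$.

**(c) Garling spaces** $g(w,q)$, $1\le q<\infty$, with $\|x\|^q=\sup_{n_1<n_2<\cdots}\sum_i|x(n_i)|^qw_i$ and $w_n\downarrow0$.

**(d) Orlicz spaces** $h_F$, where $F$ is convex, $F(0)=0$, $F(1)=1$, $F>0$ on $(0,\infty)$, and for some $q\in[1,\infty]$,
$$F_s(t):=F(st)/F(s)\longrightarrow t^q\quad\text{as }s\to0,\qquad 0<t<1.$$
Here $t^\infty=0$. The condition holds whenever $\lim_{t\to0}tF'(t)/F(t)$ exists. In particular it holds for every Orlicz function of the form $t^q|\log t|^a$ near zero.

**Theorem B.** *Let $X_1,\dots,X_r$ be spaces from (a)–(d), none equal to any $\ell_p$, $1\le p\le\infty$.*

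*(i) Each $X_i$ has a unique greedy basis up to permutation. In cases (a), (b) and (d) it is unique up to equivalence.*

*(ii) The space $X_1\oplus\dots\oplus X_r$ has a greedy basis if and only if the unit vector bases of the summands have equivalent fundamental functions. The greedy basis is then unique up to permutation.*

*(iii) The space $X_1\oplus\dots\oplus X_r$ does not have a unique unconditional basis up to permutation.*

Part (i) contains the three uniqueness results of [AADK]. It removes their restrictions on the Orlicz exponents and both of their extra hypotheses on the Marcinkiewicz weight. Parts (ii) and (iii) answer their Problem 1.3.

**Corollary C.** *Let $p,q,r\in(1,\infty)$ be distinct. The superreflexive space $\ell_{p,q}\oplus\ell_{p,r}$ has a unique greedy basis up to permutation. It has no subsymmetric basis, and it does not have a unique unconditional basis up to permutation.*

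For $1\le p_n<\infty$, the *Nakano space* $h_{(p_n)}$ is the completion of $c_{00}$ under
$$\|x\|=\inf\{\lambda>0:\rho(x/\lambda)\le1\},\qquad \rho(x)=\sum_n|x(n)|^{p_n}.$$

**Theorem D.** *For every sequence $(p_n)$, the space $h_{(p_n)}$ has a greedy basis if and only if it equals $\ell_p$ for some $1\le p\le\infty$.*

Section 4 also gives an exact criterion for a class of subsymmetric spaces (Proposition 4) and a result for general Orlicz functions (Proposition 6). I do not claim a classification of all symmetric spaces with a unique greedy basis.

### Tools

We use two known facts about unconditional bases.

- **Schröder–Bernstein** [W1, W2]. If $\mathcal X\preceq\mathcal Y$ and $\mathcal Y\preceq\mathcal X$, then $\mathcal X\sim\mathcal Y$.
- **Cancellation** [AA1, §2]. If $\mathcal X^r\preceq\mathcal Y^r$ for some $r$, then $\mathcal X\preceq\mathcal Y$.

The diagonal averaging in Section 2 is Tong's argument (see [LT1, 1.c.8]). Comparing bases through products of their coordinates is standard; see [BCLT, CK, AA1]. The main additional step for Theorem A is the random-sign estimate in Lemma 3. The use of Rosenthal's inequality in Section 5 is in the spirit of [JMST].

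## 2. Extracting block sequences

Let $X$ be a sequence space. Write $x^*(n)=x^*(e_n)$ for $x^*\in X^*$, and let $Q_S$ be the coordinate projection onto $S\subset\mathbb N$. Note that
$$\sum_n|x(n)x^*(n)|\le\|x\|\|x^*\|.$$
A basis is *$K$-unconditional* if all multipliers bounded by 1 have norm at most $K$. We denote signs by $\sigma_j$, and take them to be independent and uniformly distributed inside expectations.

For finite families of operators,
$$\sum_jL_jM_j=\mathbb E\Big(\sum_j\sigma_jL_j\Big)\Big(\sum_j\sigma_jM_j\Big).\tag{1}$$
We use (1) to bound the partial sums of several operator series. In each case the partial sums are eventually constant on every vector of a basis, so the series converges strongly.

**Lemma 1.** *Let $(y_j)$ be a normalized $K$-unconditional basis of $Y$, and let $U:Y\to X$ and $V:X\to Y$ be bounded. Put*
$$u_j=Uy_j,\qquad u_j^*=V^*y_j^*,\qquad b_{jn}=u_j(n)u_j^*(n).$$

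*(a) All row and column sums of $(|b_{jn}|)$ are at most $K\|U\|\|V\|$.*

*(b) Let $(I_j)_{j\in J}$ be disjoint finite sets with $\inf_{j\in J}\sum_{n\in I_j}|b_{jn}|>0$. Then $(Q_{I_j}u_j)_{j\in J}$ is complemented and equivalent to $(y_j)_{j\in J}$.*

*(c) Let $G_j\subset\mathbb N$ satisfy $\sum_{n\in G_j}|b_{jn}|\ge\delta>0$ for infinitely many $j$. Then, along a subsequence of these $j$, the sequence $(y_j)$ is equivalent to a complemented block sequence $(Q_{I_j}u_j)$ with $I_j\subset G_j$.*

*(d) Suppose that $X$ is proper, $\inf_j\sum_n|b_{jn}|>0$ and $\inf_j\sup_n|b_{jn}|=0$. Then a subsequence of $(y_j)$ is equivalent to a complemented flat sequence.*

*Proof.* (a) We have $\sum_n|b_{jn}|\le\|u_j\|\|u_j^*\|\le K\|U\|\|V\|$. Also $\sum_j|b_{jn}|=e_n^*(UMVe_n)$, where $M$ is the multiplier $y_j\mapsto\operatorname{sgn}(b_{jn})y_j$.

(b) Let $P_j=y_j^*\otimes y_j$. Let $D_j$ multiply each coordinate $n\in I_j$ by $\operatorname{sgn}b_{jn}$ and annihilate the other coordinates. By (1), the operators
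$$U'=\sum_{j\in J}Q_{I_j}UP_j,\qquad V'=\sum_{j\in J}P_jVD_j$$
are bounded. For $j\in J$,
$$U'y_j=Q_{I_j}u_j,\qquad V'U'y_j=\Big(\sum_{n\in I_j}|b_{jn}|\Big)y_j.$$
Thus $V'$, followed by a bounded multiplier, is a left inverse for the restriction of $U'$ to $[y_j:j\in J]$.

(c) By (a), $b_{jn}\to0$ as $j\to\infty$ for each $n$. Along a subsequence we can therefore choose successive finite sets $I_j\subset G_j$ with $\sum_{n\in I_j}|b_{jn}|\ge\delta/2$. Apply (b).

(d) Let $\delta=\inf_j\sum_n|b_{jn}|$. Pass to a subsequence on which $\beta_j=\sup_n|b_{jn}|\to0$, and put $N_j=\lfloor\delta/(2\beta_j)\rfloor$. Let $G_j$ be the complement of a set of $N_j$ largest coordinates of $|u_j|$. Then
$$\sum_{n\in G_j}|b_{jn}|\ge\delta/2,\qquad \|Q_{G_j}u_j\|_\infty\le\|U\|/\psi(N_j)\to0.$$
Apply (c). ∎

Now let $\mathcal X=(x_k)$ be a normalized $K$-unconditional basis of $X$, and put
$$a_{kn}=x_k(n)x_k^*(n).$$
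The two basis expansions and Lemma 1(a) give
$$\sum_na_{kn}=\sum_ka_{kn}=1,\qquad \sum_n|a_{kn}|\le K,\qquad\sum_k|a_{kn}|\le K.\tag{2}$$

**Lemma 2.** *Every infinite subset of $\mathbb N$ contains an increasing sequence $(n_j)$ for which there are successive finite sets $B_j$ with $\sum_{k\in B_j}a_{kn_j}\ge1/2$. For any subsets $A_j\subset B_j$ and any signs $\sigma_k$, Lemma 1 applies with $y_j=e_{n_j}$ and*
$$u_j=\sum_{k\in A_j}\sigma_kx_k^*(n_j)x_k,\qquad u_j^*=\sum_{k\in A_j}\sigma_kx_k(n_j)x_k^*.\tag{3}$$

*Proof.* By (2), $\sum_ka_{kn}=1$, and $a_{kn}\to0$ as $n\to\infty$ for fixed $k$. This allows an inductive choice of $n_j$ and $B_j$.

Put $T_j=\sum_{k\in A_j}\sigma_kx_k^*\otimes x_k$. By (1), the operators $U=\sum_jT_jQ_{\{n_j\}}$ and $V=\sum_jQ_{\{n_j\}}T_j$ have norm at most $K$. With $Y=[e_{n_j}]$, they give (3). ∎

## 3. Proof of Theorem A

**Lemma 3.** *If $X$ is proper and $\inf_n\sup_k|a_{kn}|=0$, then a subsequence of $\mathcal E$ is equivalent to a complemented flat sequence.*

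*Proof.* Choose $n_j$ and $B_j$ as in Lemma 2 so that
$$\gamma_j:=\sup_k|a_{kn_j}|^{1/2}\to0.$$
Every $k$ satisfies $|x_k^*(n_j)|\le\gamma_j$ or $|x_k(n_j)|\le\gamma_j$. Splitting $B_j$ in two, we find $A_j\subset B_j$ on which one of these alternatives holds throughout, and such that $\sum_{k\in A_j}a_{kn_j}\ge1/4$.

Fix $j$, drop it from the notation, and take random signs in (3). For every choice of signs,
$$\|u\|\le K,\qquad\|u^*\|\le K,\qquad u^*(u)=\sum_{k\in A}a_{kn}\ge\tfrac14.$$
Define
$$f(m)=\big(\mathbb E\,u(m)^2\big)^{1/2},\qquad g(m)=\big(\mathbb E\,u^*(m)^2\big)^{1/2}.$$

A scalar Rademacher sum $\xi$ satisfies $\mathbb E\xi^4\le3(\mathbb E\xi^2)^2$, and hence $\|\xi\|_2\le\sqrt3\|\xi\|_1$. If $\tilde u^*$ is an independent copy of $u^*$, this gives
$$\sum_mf(m)g(m)\le3\,\mathbb E\sum_m|u(m)\tilde u^*(m)|\le3K^2.\tag{4}$$

Next, $|x_k(m)|\le1$ and $|x_k^*(m)|\le K$. Unconditionality also gives $\sum_k|x_k^*(l)x_k(m)|\le K$ for all $l,m$. Therefore
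$$f(m)^2=\sum_{k\in A}|x_k^*(n)x_k(m)|^2\le K\max_{k\in A}|x_k^*(n)|,$$
$$g(m)^2=\sum_{k\in A}|x_k(n)x_k^*(m)|^2\le K^2\max_{k\in A}|x_k(n)|.$$
By the choice of $A$, the product of the two maxima is at most $K\gamma$. Thus $f(m)g(m)\le K^2\gamma^{1/2}$ for every $m$. Cauchy–Schwarz, the fourth moment bound and (4) now give
$$\mathbb E\sum_m|u(m)u^*(m)|^2\le3\sum_mf(m)^2g(m)^2\le9K^4\gamma^{1/2}.$$

We can therefore choose the signs on each $A_j$ so that
$$\sup_m|u_j(m)u_j^*(m)|\le3K^2\gamma_j^{1/4}\to0.$$
Since $\sum_m|u_j(m)u_j^*(m)|\ge1/4$, Lemma 1(d) finishes the proof. ∎

*Proof of Theorem A.* (i) Normalize $\mathcal X$. By Lemma 3 there are $\delta>0$ and a map $n\mapsto k(n)$ with $|a_{k(n),n}|\ge\delta$. By (2), its fibres have at most $r=\lfloor K/\delta\rfloor$ elements. Partition $\mathbb N$ into $r$ sets on each of which this map is injective.

On each piece, apply Lemma 1(b) with $y_k=x_k$, $U=V=\mathrm{Id}$ and $I_{k(n)}=\{n\}$. Since $\delta/K\le|x_{k(n)}(n)|\le1$, the families $(x_{k(n)})$ and $(e_n)$ are equivalent on that piece. Hence $\mathcal E\preceq\mathcal X^r$. As $\mathcal E^r\sim\mathcal E$, cancellation gives $\mathcal E\preceq\mathcal X$.

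If $\inf_k\sup_n|a_{kn}|=0$, Lemma 1(d) shows that a subsequence of $\mathcal X$ is equivalent to a complemented flat sequence.

Otherwise, choose $n(k)$ with $\inf_k|a_{k,n(k)}|>0$. The fibres are again bounded, and the same argument gives $\mathcal X\preceq\mathcal E^{r'}\sim\mathcal E$ for some $r'$. Schröder–Bernstein gives $\mathcal X\sim\mathcal E$.

(ii) Every subsequence of $\mathcal E$ is democratic with fundamental function $\varphi$, so (i) applies. If $\mathcal X$ is greedy, then $\mathcal E\preceq\mathcal X$ forces $\mathcal X$ and all its subsequences to have fundamental function $\varphi$. This excludes the second alternative in (i). ∎

## 4. Applications

Say that $X$ has *index* $q\in[1,\infty]$ if every flat sequence has an $\ell_q$-subsequence. For subsymmetric spaces with an index we obtain an exact criterion.

**Proposition 4.** *Let $X$ be a proper sequence space of index $q$ whose unit vector basis is subsymmetric, with fundamental function $\varphi$. Then $X\cong X\oplus\ell_q$. Moreover, $X$ has a unique greedy basis up to permutation if and only if $\varphi(N)\not\approx N^{1/q}$ or $X\in\{\ell_1,\ell_2\}$.*

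*Proof.* Averaging projections over successive intervals are bounded for a subsymmetric basis [LT1, §3.a]. Normalized indicators of successive intervals with lengths tending to infinity thus form a complemented flat sequence. Hence $X$ contains a complemented copy of $\ell_q$, and $X\cong X\oplus\ell_q$.

Splitting into odd and even indices shows that $\mathcal E^2\sim\mathcal E$. If $\varphi(N)\not\approx N^{1/q}$, Theorem A(ii) gives uniqueness. Uniqueness also holds in $\ell_1$ and $\ell_2$, which have unique unconditional bases.

Conversely, suppose that uniqueness holds and $\varphi(N)\approx N^{1/q}$. Then $q<\infty$, and the natural basis of $X\oplus\ell_q$ is greedy. So $\mathcal E$ has an $\ell_q$-subsequence, and subsymmetry gives $X=\ell_q$. By [DHK], $q\in\{1,2\}$. ∎

The next lemma is essentially classical; compare [ACL], [LT1, Chapter 4] and [AAW]. We prove it in the generality required.

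**Lemma 5.** *Each space in (a)–(d) is proper and has index $q$, where $q=\infty$ in case (b). If it is not $\ell_q$, then $\varphi(N)\not\approx N^{1/q}$.*

*Proof.* The fundamental functions are $s_N^{1/q}$ in (a) and (c), $N/s_N$ in (b), and $1/F^{-1}(1/N)$ in (d). All tend to infinity. This proves properness, and also the last assertion when $q=\infty$.

*Lorentz and Garling spaces.* In case (a), with $s_0=0$,
$$\|x\|^q=\int_0^\infty s_{\#\{n:|x(n)|>t\}}\,d(t^q).\tag{5}$$
So the space depends only on the equivalence class of $(s_N)$, and $s_N\approx N$ gives $\ell_q$. In case (c), $s_N=o(N)$. This proves the last assertion for both families.

In case (a), we may replace $s_N$ by $\varphi(N)^q$, computed in an equivalent 1-symmetric norm with $\varphi(1)=1$. Since $\varphi(N)\le\varphi(N+1)\le\varphi(N)+1$, we then have $s_{N+1}/s_N\to1$.

We claim that for every $M$ and $\eta>0$ there is $\delta>0$ such that
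$$\big|\|x+y\|^q-\|x\|^q-\|y\|^q\big|\le\eta\tag{6}$$
whenever $x$ is supported in $[1,M]$, $y\in c_{00}$ is supported in $(M,\infty)$, $\|y\|\le1$ and $\|y\|_\infty\le\delta$.

In case (a), there is $C=C(M,\eta)$ such that
$$|s_{a+b}-s_a-s_b|\le\tfrac\eta2s_b+C\qquad(0\le a\le M,\ b\ge0).$$
The left side vanishes when $b=0$. By (5), the left side of (6) is at most $\eta/2+C\delta^q$.

In case (c), shifting the weights applied to $y$ by $a\le M$ places loses at most $\delta^q\sum_i(w_i-w_{i+a})=\delta^qs_a$. Hence
$$\|x\|^q+\|y\|^q-\delta^qs_M\le\|x+y\|^q\le\|x\|^q+\|y\|^q.$$
This proves the claim.

Given a normalized flat sequence, choose its terms successively using (6), with $\eta=2^{-j-1}$ at step $j$. The resulting subsequence satisfies $1/2\le\|\sum c_jv_j\|^q\le3/2$ whenever $\sum|c_j|^q=1$.

*Marcinkiewicz spaces.* Separating $n\le L$ from $n>L$ in the norm gives, for $x,y\in c_{00}$,
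$$\|x+y\|\le\max\big\{\|x\|+L\|y\|_\infty,\ \|y\|+\|x\|_1/s_L\big\}.$$
Given a normalized flat sequence, apply this inductively with $x$ the sum of the terms already chosen. First take $L$ large, and then take the next term $y$ with $L\|y\|_\infty$ small. This yields a subsequence whose partial sums have norm less than 2. By unconditionality it is a $c_0$-sequence.

*Orlicz spaces.* For a normalized flat sequence put
$$G_j(t)=\sum_nF(t|v_j(n)|).\tag{7}$$
This is a convex combination of functions $F_s$ with $s\le\|v_j\|_\infty$. Hence $G_j(t)\to t^q$ for $0<t<1$.

If $q<\infty$, monotonicity makes the convergence uniform on $[0,1]$. Pass to a subsequence with $\sum_j\sup_{[0,1]}|G_j(t)-t^q|\le1/2$. When $\sum|c_j|^q=1$, the modular of $\sum c_jv_j$ lies in $[1/2,3/2]$, and so does its norm.

If $q=\infty$, arrange that $\sum_jG_j(1/2)\le1$. This gives a $c_0$-sequence.

Finally, for $q<\infty$, the relation $F^{-1}(1/N)\approx N^{-1/q}$ implies $F(t)\approx t^q$ near zero, so that $h_F=\ell_q$. ∎

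*Proof of Theorem B.* Part (i) follows from Proposition 4 and Lemma 5. No permutation is needed when $\mathcal E$ is symmetric.

Let $q_i$ and $\varphi_i$ be the index and fundamental function of $X_i$. Give $X=\bigoplus_iX_i$ the maximum norm and interleave the bases. Then $X$ is proper and $\mathcal E^2\sim\mathcal E$.

Consider a flat sequence in $X$. Pass to a subsequence such that, for each $i$, its $i$-th components either have summable norms or form an $\ell_{q_i}$-sequence. This subsequence is an $\ell_q$-sequence, where $q$ is the least $q_i$ occurring in the second alternative.

On the other hand, $\mathcal E$ has no $\ell_p$-subsequence, because each summand is subsymmetric and different from $\ell_p$. By Theorem A(i), $\mathcal E\preceq\mathcal X$ for every unconditional basis $\mathcal X$ of $X$. So $X$ has a greedy basis if and only if $\mathcal E$ is democratic, that is, if and only if the $\varphi_i$ are equivalent. In that case their common class differs from that of $N^{1/q_i}$ for every $i$, by Lemma 5. Theorem A(ii) now gives (ii).

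Finally, $X\cong X\oplus\ell_{q_1}$ has an unconditional basis containing an $\ell_{q_1}$-sequence. Since $\mathcal E$ contains none, (iii) follows. ∎

*Proof of Corollary C.* Both summands have fundamental function $N^{1/p}$ and neither is $\ell_p$, so Theorem B applies. A subsymmetric basis would be greedy, and hence permutatively equivalent to $\mathcal E$. All its infinite subbases are equivalent, so this would force $\ell_{p,q}=\ell_{p,r}$, which is false. ∎

Regular variation can be weakened. Let $F$ be as in (d), but without the limit condition, and put
$$C_F=\bigcap_{\delta>0}\overline{\operatorname{conv}}\{F_s:0<s<\delta\}\subset C[0,1/2].$$
The hypothesis below is the Lindenstrauss–Tzafriri condition for uniqueness of the *symmetric* basis [LT1, 4.b.10].

**Proposition 6.** *If no function in $C_F$ is equivalent to $F$ at zero, then $h_F$ has a unique greedy basis.*

*Proof.* Suppose that a normalized flat sequence is democratic with fundamental function $1/t_N$, where $F(t_N)=1/N$. The functions (7) are 2-Lipschitz on $[0,1/2]$, so a subsequence converges uniformly to some $G\in C_F$.

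Apply democracy to $N$ terms of this subsequence and let their indices tend to infinity. For some $C$ and all large $N$ we get
$$NG(t_N/C)\le1\le NG(Ct_N).$$
Since $t_{N+1}\ge t_N/2$, it follows that $G(t/(2C))\le F(t)\le G(2Ct)$ for small $t$. This contradicts the hypothesis, so Theorem A(ii) applies. ∎

## 5. Proof of Theorem D

Only necessity requires proof. Let $(x_k)$ be a normalized $K$-unconditional greedy basis of $X=h_{(p_n)}$, with fundamental function $\varphi$. Define $a_{kn}$ as before, and write $X_S=Q_SX$.

If $1\le\alpha\le p_n\le\beta\le\infty$ on $S$, then $X_S$ is $\alpha$-convex and $\beta$-concave with constant 1. This follows from convexity of $t^{p_n/\alpha}$ and concavity of $t^{p_n/\beta}$. In particular, disjointly supported norm-one vectors in $X_S$ satisfy
$$N^{1/\beta}\le\|v_1+\dots+v_N\|\le N^{1/\alpha}.\tag{8}$$

### Step 1. The exponents converge

For a closed interval $J\subset[0,1]$, put $\mu_k(J)=\sum_{1/p_n\in J}|a_{kn}|$. If $\limsup_k\mu_k(J)>0$, Lemma 1(c) and (8) give
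$$N^{\min J}\lesssim\varphi(N)\lesssim N^{\max J}.$$
Since $\mu_k([0,1])\ge1$, repeated bisection gives such intervals shrinking to a point $\theta$. Thus $\log\varphi(N)/\log N\to\theta$. It follows that $\mu_k(J)\to0$ for every closed interval $J$ not containing $\theta$.

Suppose that $1/p_n\not\to\theta$. Then there are $\eta>0$ and an infinite set on which $1/p_n\ge\theta+2\eta$ throughout, or $1/p_n\le\theta-2\eta$ throughout. Apply Lemma 2 to this set, with $A_j=B_j$.

Put $S=\{n:|1/p_n-\theta|<\eta\}$. Then $d_k=x_k^*(Q_Sx_k)\to1$. By (2), for large $j$,
$$\mathbb E\,u_j^*(Q_Su_j)=\sum_{k\in B_j}d_ka_{kn_j}\ge\tfrac14.$$
Choose signs for which $u_j^*(Q_Su_j)\ge1/4$. By Lemma 1(c), a subsequence of $(e_{n_j})$ is equivalent to a block sequence in $X_S$. This contradicts (8).

Thus $p_n\to p\in[1,\infty]$. For $p=1$ and $p=\infty$, the theorem is the result of [AADK, §3] quoted in the introduction. Assume from now on that $1<p<\infty$.

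### Step 2. Reduction to a counting estimate

By Lemma 1(c), a subsequence of $(x_k)$ is equivalent to a block sequence. Applying (8) to $N$ blocks far out gives $\varphi(N)\approx N^{1/p}$.

Changing finitely many exponents does not change the space. So we may assume that all exponents lie in $[p_-,p_+]$, where $1<p_-<p<p_+<\infty$, and that $p_->2$ if $p>2$. The space $X$ is reflexive, and its dual is the Nakano space with the conjugate exponents (see [AADK, §3]).

The dual basis is also greedy. Indeed, the $i$-th largest of the numbers $|x_k^*(x)|$ is $\lesssim i^{-1/p}\|x\|$. Hence $\|\sum_{k\in A}x_k^*\|\lesssim|A|^{1-1/p}$, and testing on $\sum_{k\in A}x_k$ gives the reverse estimate.

Let $0<\varepsilon\le1$ satisfy $[p-2\varepsilon,p+2\varepsilon]\subset[p_-,p_+]$. **All constants below are independent of $\varepsilon$.** Call a set depending on $\varepsilon$ *small* if it has at most $C^{1/\varepsilon}$ elements. A finite set of size $N$ is small whenever
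$$N^{1/\alpha}\lesssim N^{1/(\alpha+\varepsilon)}\quad\text{for some }\alpha\in[p_-,p_+].\tag{9}$$

We will prove the following two statements.

- **(U)** If $p\ge2$, then $\{n:p_n\ge p+2\varepsilon\}$ is small.
- **(L)** If $p>2$, then $\{n:p_n\le p-2\varepsilon\}$ is small.

These imply the theorem. Conjugation of exponents is decreasing and bi-Lipschitz on $[p_-,p_+]$. Apply (U) and (L) to $X$ if $p>2$, and to $X^*$ if $p<2$. If $p=2$, apply (U) to both spaces. In every case there is $C>1$ with
$$\#\{n:|p_n-p|\ge1/i\}\le C^i\qquad(i\ge1).$$
Put $t_n=(2C)^{-1/|p_n-p|}$, with $t_n=0$ if $p_n=p$. Then $\sum t_n<\infty$. Considering $t\le t_n$ and $t>t_n$ separately, we obtain
$$t^{p_n}\le2Ct^p+t_n,\qquad t^p\le2Ct^{p_n}+t_n\qquad(0\le t\le1).$$
Hence $X=\ell_p$.

### Step 3. Three estimates

We use the Maurey–Khintchine inequality [LT2, 1.d.6 and §1.f]: in a Banach lattice of finite cotype,
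$$\mathbb E\Big\|\sum\sigma_iz_i\Big\|\approx\Big\|\Big(\sum z_i^2\Big)^{1/2}\Big\|.\tag{10}$$
It applies to $X$ with the lattice structure of either of its two bases. Unless stated otherwise, we use the structure given by $\mathcal E$.

**Large diagonals.** Let $(y_j)$ be either basis. Suppose that $\|T\|\le K$ and $y_j^*(Ty_j)\ge1/2$ for $j$ in a finite set $H$. Let $M_\sigma=\sum_{j\in H}\sigma_jy_j^*\otimes y_j$. The average of $M_\sigma TM_\sigma$ is the diagonal of $T$ on $H$. Therefore
$$\Big\|\sum_Hc_jy_j\Big\|\lesssim\mathbb E\Big\|\sum_H\sigma_jc_jTy_j\Big\|\le\max_\sigma\Big\|\sum_H\sigma_jc_jTy_j\Big\|\lesssim\Big\|\sum_Hc_jy_j\Big\|.\tag{11}$$

For $S\subset\mathbb N$, define
$$H(S)=\{k:x_k^*(Q_Sx_k)\ge1/2\}.$$
Then $H(S)\cup H(S^c)=\mathbb N$. By (2), $H(S)$ is finite when $S$ is finite. By (10) and (11), finitely supported coefficients on $H(S)$ satisfy
$$\Big\|\sum c_kx_k\Big\|\approx\Big\|\Big(\sum c_k^2(Q_Sx_k)^2\Big)^{1/2}\Big\|.\tag{12}$$

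**Removing a small set.** Let $A_0$ be small and let $\Lambda$ be finite. By (2), all but at most $4K|A_0|$ indices $n$ satisfy $\sum_{k\in A_0}|a_{kn}|\le1/4$. For these indices, $\sum_{k\notin A_0}a_{kn}\ge3/4$.

Thus there are $\Lambda'\subset\Lambda$ and a finite set $H$ disjoint from $A_0$ such that
$$\Lambda\setminus\Lambda'\text{ is small},\qquad e_n^*(P_He_n)\ge\tfrac12\quad(n\in\Lambda'),\tag{13}$$
where $P_H=\sum_{k\in H}x_k^*\otimes x_k$.

**Random subsets.** Suppose that $2\le q\le p_+$ and $p_n\ge q$ on $S$. Let $(z_i)$ be a finite family in $X_S$ with $\|z_i\|\lesssim1$. Let $B$ contain each index $i$ independently with probability $t_i$, and put $m=\sum t_i$. Then
$$\Big(\mathbb E\Big\|\Big(\sum_{i\in B}z_i^2\Big)^{1/2}\Big\|^q\Big)^{1/q}\lesssim\Big\|\Big(\sum t_iz_i^2\Big)^{1/2}\Big\|+(1+m)^{1/q}.\tag{14}$$

To prove this, rescale so that $\|z_i\|\le1$. Let $\lambda\ge1$ be the right side, and put $Z=(\sum_Bz_i^2)^{1/2}$. Rosenthal's inequality [R] states that independent nonnegative random variables satisfy
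$$\mathbb E\Big(\sum\xi_i\Big)^r\le C\Big[\Big(\sum\mathbb E\xi_i\Big)^r+\sum\mathbb E\xi_i^r\Big],$$
with one constant for all $1\le r\le p_+/2$. Apply it in coordinate $n$ with $r=p_n/2$, and sum over $n\in S$. This gives
$$\mathbb E\rho(Z/\lambda)\le C\Big[\rho\Big(\lambda^{-1}\big(\textstyle\sum t_iz_i^2\big)^{1/2}\Big)+\sum t_i\rho(z_i/\lambda)\Big]\le C(1+m\lambda^{-q})\le2C.$$
Since $\|z\|^q\le1+\rho(z)$ on $X_S$, (14) follows.

### Step 4. Proof of (U)

Put $q=p+\varepsilon$, $S=\{n:p_n>q\}$ and $A=H(S)$. Both sets are finite.

*Claim.* There is a small set $A_0\subset A$ such that $[x_k:k\in A\setminus A_0]$ is uniformly isomorphic to a Hilbert space, possibly $\{0\}$.

Put $z_k=Q_Sx_k$ for $k\in A$. By (12) and democracy, $\|(\sum_Bz_k^2)^{1/2}\|\approx|B|^{1/p}$ for every $B\subset A$. Since $q\ge p$, (14) gives
$$m^{1/p}\le C_1\Big(\Big\|\Big(\sum t_kz_k^2\Big)^{1/2}\Big\|+(1+m)^{1/q}\Big)\tag{15}$$
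for all $t\in[0,1]^A$ with $\sum t_k=m$.

Suppose first that $p>2$. Take all $t_k=\tau$ and write $N=|A|$. Then
$$\tau^{1/p}N^{1/p}\lesssim\tau^{1/2}N^{1/p}+N^{1/q}.$$
For a sufficiently small constant $\tau$, the first term on the right can be absorbed. By (9), $A$ is small, and we take $A_0=A$.

Suppose now that $p=2$. Choose a positive integer $m\le C^{1/\varepsilon}$ with $C_1(1+m)^{1/q}\le m^{1/2}/2$. If $|A|<m$, take $A_0=A$.

Otherwise, let $W$ be the Nakano space on $S$ with exponents $p_n/2$, so that $\|z^2\|_W=\|z\|^2$. By (15), every point of the compact convex set
$$D=\Big\{\sum t_kz_k^2:t\in[0,1]^A,\ \sum t_k=m\Big\}$$
has $W$-norm at least $cm$, where $c=(2C_1)^{-2}$. By Hahn–Banach there is a norm-one functional $g\in W^*$ with $g\ge cm$ on $D$.

The set $A_0=\{k\in A:g(z_k^2)<c\}$ has fewer than $m$ elements, since any $m$ of them would give a point of $D$ with $g<cm$. For coefficients supported on $A\setminus A_0$,
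$$c\sum c_k^2\le\Big\|\sum c_k^2z_k^2\Big\|_W\le\sum c_k^2.$$
Together with (12), this proves the claim.

The lattice $X_{S^c}$ is $q$-concave and $q\ge2$. By (10), it has cotype $q$ with a uniform constant, and so does $L_q(X_{S^c})$. Since $A^c\subset H(S^c)$, (11) embeds $[x_k:k\notin A]$ uniformly into $L_q(X_{S^c})$. By the claim and unconditionality, $[x_k:k\notin A_0]$ therefore has cotype $q$ with a uniform constant.

Apply (13) to $A_0$ and $\Lambda=\{n:p_n\ge p+2\varepsilon\}$. The vectors $P_He_n$, $n\in\Lambda'$, lie in $[x_k:k\notin A_0]$ and have norm at least $1/2$. Consequently,
$$|\Lambda'|^{1/(p+\varepsilon)}\lesssim\max_\sigma\Big\|\sum_{n\in\Lambda'}\sigma_nP_He_n\Big\|\le K\|1_{\Lambda'}\|\le K|\Lambda'|^{1/(p+2\varepsilon)}.$$
By (9), $\Lambda'$ is small. Hence $\Lambda$ is small, which proves (U).

### Step 5. Proof of (L)

Put $q=p-\varepsilon\ge p_->2$, $S=\{n:p_n<q\}$ and $A_0=H(S)$. By (12) and the $q$-concavity of $X_S$,
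$$|A_0|^{1/q}\lesssim\Big\|\sum_{k\in A_0}x_k\Big\|\lesssim|A_0|^{1/p}.$$
So $A_0$ is small. Apply (13) to $A_0$ and $\Lambda=\{n:p_n\le p-2\varepsilon\}$, noting that $H\subset H(S^c)$. For $n\in\Lambda'$, put
$$z_n=\Big(\sum_{k\in H}x_k^*(n)^2(Q_{S^c}x_k)^2\Big)^{1/2}\in X_{S^c}.$$

For $B\subset\Lambda'$, apply (11) with $T=P_H$, then (10) in the lattice structure of $(x_k)$, and then (12). This gives
$$\|1_B\|\approx\mathbb E\Big\|\sum_{n\in B}\sigma_nP_He_n\Big\|\approx\Big\|\sum_{k\in H}\Big(\sum_{n\in B}x_k^*(n)^2\Big)^{1/2}x_k\Big\|\approx\Big\|\Big(\sum_{n\in B}z_n^2\Big)^{1/2}\Big\|.$$
In particular, $\|z_n\|\lesssim1$.

Let $B$ contain each point of $\Lambda'$ independently with probability $\tau$. The $p_-$-convexity of $X$, followed by (14) on $S^c$, gives
$$\tau^{1/p_-}\|1_{\Lambda'}\|\le\big(\mathbb E\|1_B\|^{p_-}\big)^{1/p_-}\le\big(\mathbb E\|1_B\|^q\big)^{1/q}\lesssim\tau^{1/2}\|1_{\Lambda'}\|+|\Lambda'|^{1/q}.$$
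Since $p_->2$, a sufficiently small constant $\tau$ lets us absorb the first term on the right. With (8), we obtain
$$|\Lambda'|^{1/(p-2\varepsilon)}\le\|1_{\Lambda'}\|\lesssim|\Lambda'|^{1/(p-\varepsilon)}.$$
By (9), $\Lambda'$ is small, and so is $\Lambda$. This proves (L) and completes the proof of Theorem D. ∎
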